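# Estimation after Parameter Selection: Optimal Bounds and the Failure of the Cramér–Rao Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ψ-Cramér–Rao bound (Ψ-CRB) of Routtenberg and Tong bounds the post-selection mean squared error (PSMSE) of estimators that are unbiased given the outcome of a selection rule Ψ. For $N$ independent observations, we replace it by asymptotically optimal bounds. For an arbitrary rule, the optimal coefficient of $1/N$ is a location Fisher information of the post-selection score, and it dominates the Ψ-CRB. If the rule selects the largest of several efficient estimates, then near a tie the rate $1/N$ cannot be attained. The optimal rate is $N^{-3/4}$ in curved models, and at best $N^{-1/2}$ in full exponential families. We find the sharp constants for any number of tied parameters and construct estimators that attain them.

## I. Introduction

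An experimenter who compares several channels or treatments often reports an estimate only for the one that looked best. Standard estimators are biased given that choice. Routtenberg and Tong [1, Theorem 1] bounded the PSMSE of estimators that remove this bias. Their Ψ-CRB suggests that removing it costs a constant factor. We show that near ties, where selection matters most, it costs a power of the sample size.

### A. Summary of results

We prove three lower bounds. Each covers all Ψ-unbiased estimators and also allows a small bias.

| Setting | Order of the bound | Constant determined by |
|---|---|---|
| Any rule (Theorem 1) | $N^{-1}$ | Fisher information of the selected score |
| Largest efficient estimate, smooth model, near a tie (Theorem 2) | $N^{-3/4}$ | statistical curvature |
| Largest sample mean, exponential family, near a tie (Theorem 3) | $N^{-1/2}$ | an inverse Laplace transform of the mean map |

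Theorem 4 shows that each bound, when finite, is attained in every model that it covers, by asymptotically unbiased estimators. Theorem 5 gives families in which the bounds are attained by exactly Ψ-unbiased estimators.

The results are asymptotic, except for Theorem 5(a) and inequality (19). Theorem 2 contains a universal constant $C_*$, which we characterize variationally and confine to $[1.329,1.415]$, but do not evaluate in closed form.

### B. Related works

Cramér–Rao-type bounds are also known for two-stage sampling [2], model selection [3], and sequential designs [4]. Our starting inequality is Barankin's [5]. Its conditional form appears in [6] and is suggested in [1]. The contribution here is its sharp asymptotic evaluation.

Unbiased estimation of a selected Gaussian mean is impossible in one stage [7]. It is possible for gamma populations by the U-V method [8], [9], and for two-stage or randomized rules by Rao–Blackwellization [10], [11]. The estimators in parts (c) and (a) of Theorem 5 are versions of these two constructions.

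Theorem 1 uses the Gaussian limit of selection models studied by Rasines and Young [12], with an argument in the spirit of [13]. Their limit theorem assumes selection probabilities bounded away from zero. Theorems 2 and 3 instead use parameter values at which selection is very unlikely. The nearly exponential overshoot at such values is known to cause infinite mean error for conditional Gaussian estimators, and infinite mean length for conditional intervals [14], [15].

The closest rate result is due to Shah and Li [16]. With $N$ Gaussian scores per candidate, they show that unbiased estimation of the expected reward of a rule using $N-1$ scores has minimax risk of order $N^{-1/2}$. They find the constant for two candidates. Their target is a deterministic function of the means, and their result does not give the bounds below.

### C. Organization and notations

Section II sets up the problem, Section III proves the bounds, and Section IV constructs the estimators. Examples are in Section V and conclusions in Section VI.

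The standard normal density and distribution function are $\phi$ and $\Phi$, and $e_m$ is the $m$th unit vector. The letters $c,C$ denote positive constants independent of $N$. A sequence of events is *negligible* if its probability is $O(N^{-r})$ for every $r$.

## II. Problem formulation

Let $y_1,\dots,y_N$ be i.i.d. with density $f(y;\theta)$. The parameter ranges over an open subset of $\mathbb R^d$, and the support does not depend on it. The score and Fisher information of one observation are $s$ and $J$, and $Z_N=N^{-1/2}\sum_n s(y_n)$.

A rule $\Psi$, which may depend on $N$, selects an index in $\{1,\dots,M\}$, where $M\le d$. Put $A_m=\{\Psi=m\}$. The PSMSE and the Ψ-bias of an estimator $\hat\theta$ are
$$R_N(\theta)=\sum_{m=1}^M E_\theta[(\hat\theta_m-\theta_m)^2\mathbf 1_{A_m}],\qquad b_m(\theta)=E_\theta[\hat\theta_m-\theta_m\mid A_m].$$
The estimator is Ψ-unbiased if every $b_m$ vanishes identically. By [1, Theorem 1 and Lemma 1], under regularity conditions it then satisfies
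$$R_N(\theta)\ge B^{\rm CR}_N(\theta)=\frac1N\sum_mP_\theta(A_m)\big[\operatorname{Cov}_\theta(Z_N\mid A_m)^{-1}\big]_{mm}.\tag{1}$$

Let $\vartheta$ be the true parameter and $\theta$ a *test point*. If $U$ is a constant multiple of $\mathbf 1_{A_m}\prod_n f(y_n;\theta)/f(y_n;\vartheta)$, a change of measure gives
$$E_\vartheta[(\hat\theta_m-\vartheta_m)U]=(\theta_m-\vartheta_m+b_m(\theta))\,E_\vartheta U.\tag{2}$$
For every square-integrable $V$ that vanishes outside $A_m$,
$$E_\vartheta[(\hat\theta_m-\vartheta_m)^2\mathbf 1_{A_m}]\ge2E_\vartheta[(\hat\theta_m-\vartheta_m)V]-E_\vartheta V^2.\tag{3}$$
Throughout, $\theta^\circ$ is a fixed point at which $J$ is nonsingular, and $\mathcal N$ is a sufficiently small open ball around it.

## III. Optimal bounds for estimation after parameter selection

### A. Arbitrary selection rules

We use the following condition.

**C.1.** $f(y;\theta^\circ+h)/f(y;\theta^\circ)=1+h^Ts(y)+o(|h|)$ in $L^2(P_{\theta^\circ})$.

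Suppose that $(Z_N,\Psi)$ converges in law under $\theta^\circ$ to $(Z,\Psi_\infty)$. For any rule this holds along a subsequence. Let $p_m$ be the density of the measure $P(Z\in dz,\Psi_\infty=m)$, and let $P_m=\int p_m$.

If $-\partial p_m/\partial z_m=r_mp_m$ in the sense of distributions for some $r_m\in L^2(p_m)$, put $I_m=\int r_m^2p_m$. Otherwise put $I_m=\infty$.

**Theorem 1.** *Assume C.1. Suppose that $b_m(\theta^\circ+h/\sqrt N)=o(N^{-1/2})$ for every $h$ and every $m$ with $P_m>0$. Then*
$$\liminf_N NR_N(\theta^\circ)\ge\sum_mI_m.\tag{4}$$
*If all $P_m>0$, then $NB_N^{\rm CR}(\theta^\circ)$ has a finite limit that is at most $\sum_mI_m$. Equality holds if and only if every $r_m$ exists and is affine, $p_m$-almost everywhere.*

*Proof.* Fix $m$ with $P_m>0$, and set $\varepsilon_N=\sqrt N(\hat\theta_m-\theta_m^\circ)\mathbf 1_{A_m}$. We may assume that $\ell=\liminf E\varepsilon_N^2$ is finite. Along a subsequence realizing $\ell$, the triple $(\varepsilon_N,Z_N,\Psi)$ converges in law to $(\varepsilon,Z,\Psi_\infty)$. Here $E\varepsilon^2\le\ell$, and $\varepsilon=0$ unless $\Psi_\infty=m$.

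Let $L_N$ be the likelihood ratio of $\theta^\circ+h/\sqrt N$ to $\theta^\circ$. Condition C.1 implies differentiability in quadratic mean. Hence $\log L_N=h^TZ_N-h^TJh/2+o_P(1)$ by [18, Theorem 7.2]. It also gives $EL_N^2\to e^{h^TJh}$, which is the second moment of the limit. Thus $L_N^2$, and therefore $\varepsilon_NL_N$, are uniformly integrable.

Put $r(z)=E[\varepsilon\mid Z=z,\Psi_\infty=m]$. The limit of (2) is
$$\int e^{h^Tz}r(z)p_m(z)\,dz=h_m\int e^{h^Tz}p_m(z)\,dz,\qquad h\in\mathbb R^d.\tag{5}$$
Both sides are entire in $h$. Taking $h$ imaginary shows that (5) is equivalent to $rp_m=-\partial p_m/\partial z_m$. Hence $\ell\ge\int r^2p_m=I_m$, which proves (4).

Since $|Z_N|^2$ is uniformly integrable, $N$ times the $m$th term of (1) tends to $P_m[\operatorname{Cov}(Z\mid\Psi_\infty=m)^{-1}]_{mm}$. If $I_m<\infty$, identity (5) and its gradient at zero give
$$E[r_m(Z)\mid\Psi_\infty=m]=0,\qquad E[r_m(Z)Z\mid\Psi_\infty=m]=e_m.$$
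That limit is therefore the squared norm of the projection of $r_m$ onto the affine functions in $L^2(p_m)$. The remaining assertions follow. ∎

### B. Efficient selection rules

When the rule compares efficient estimates at a tie, $p_m$ has a jump and the bound (4) is infinite. To find the correct rate we assume the following.

**C.2.** On $\mathcal N$, $\log f$ is four times continuously differentiable in $\theta$. Its derivatives of orders one to four are bounded by a function $H(y)$ with $E_{\theta^\circ}e^{cH}<\infty$.

**C.3.** $\Psi\in\arg\max_{m\le M}\tilde\theta_m$ for a statistic $\tilde\theta\in\mathbb R^d$. Uniformly in $\vartheta\in\mathcal N$, the remainder $\rho=\tilde\theta-\vartheta-N^{-1/2}J(\vartheta)^{-1}Z_N(\vartheta)$ satisfies
$$P_\vartheta(N|\rho|>t)\le Ce^{-ct},\qquad0\le t\le cN.$$

After shrinking $\mathcal N$, C.2 gives a uniform exponential moment for $H$ and justifies differentiation under the expectation.

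Under C.2, the maximum-likelihood (ML) estimator satisfies C.3 whenever $\sup_{\vartheta\in\mathcal N}P_\vartheta(|\tilde\theta-\vartheta|>\delta)$ is exponentially small for each $\delta>0$. Indeed, outside an exponentially unlikely event, expanding the score equation gives
$$N|\rho|\le C|Z_N|^2+C\Big|N^{-1/2}\sum_n\big(\nabla^2\log f(y_n;\vartheta)+J\big)\Big|^2,$$
and Bernstein's inequality applies.

Let $\mathcal T$ be the set of indices $m\le M$ that maximize $\theta^\circ_m$, and assume $|\mathcal T|\ge2$. For $m\ne k$ and $a\in\mathbb R^d$ define
$$\sigma_{mk}^2=(e_m-e_k)^TJ^{-1}(e_m-e_k),\qquad v_{mk}=\frac{J^{-1}(e_m-e_k)}{\sigma_{mk}},\qquad\nu_{mk}=e_m^Tv_{mk},$$
$$q_a=a^T(\nabla^2\log f+J)a,\qquad u_a=J^{-1}E[q_as],\qquad w_a=q_a-u_a^Ts.$$
Thus $w_a$ is centered and orthogonal to the score. Write $w_{mk}=w_{v_{mk}}$. The number $\gamma_{mk}=(Ew_{mk}^2)^{1/2}$ is Efron's statistical curvature [17] in the direction $v_{mk}$. Constants in the bounds are evaluated at $\theta^\circ$.

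For $h\in\mathbb R^d$, a Gaussian vector $G$ with mean $h$ and covariance $J^{-1}$, and distinct $m,k\in\mathcal T$, let
$$\omega_{mk}=\phi\Big(\frac{h_m-h_k}{\sigma_{mk}}\Big)\,P\Big(G_m=\max_{j\in\mathcal T}G_j\,\Big|\,G_m=G_k\Big).$$

Finally, for $F$ in $\mathcal H=L^2((0,\infty)\times\mathbb R,\,dx\,\phi(w)dw)$ put
$$\mathcal LF(\eta)=\int_0^\infty\!\!\int F(x,w)e^{-\eta x}\phi(w-\eta^2)\,dw\,dx,$$
and define
$$C_*=\min\{\|F\|^2:\mathcal LF(\eta)=1\text{ for all }\eta>0\}.\tag{6}$$
Appendix B shows that $1.329<C_*\le\sqrt2$. We denote the minimizer by $F_*$. Since $\mathcal LF(\eta)$ is the inner product of $F$ with $\exp(-\eta x+\eta^2w-\eta^4/2)$, Hilbert space duality gives
$$C_*=\sup\Big\{2\sum_ic_i-\sum_{i,j}c_ic_j\frac{e^{\eta_i^2\eta_j^2}}{\eta_i+\eta_j}\Big\},\tag{7}$$
where the supremum is over finite families $c_i\in\mathbb R$, $\eta_i>0$.

**Theorem 2.** *Assume C.2 and C.3. Suppose that $b_m(\theta_N)=o(N^{-1/4})$ for every $m\in\mathcal T$ and every sequence $\theta_N=\theta^\circ+O(N^{-1/4})$. Then, for every $h$,*
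$$\liminf_NN^{3/4}R_N\Big(\theta^\circ+\frac h{\sqrt N}\Big)\ \ge\ C_*\sum_{\substack{m,k\in\mathcal T\\m\ne k}}\omega_{mk}\,\nu_{mk}^2\sqrt{\frac2{\gamma_{mk}}}.\tag{8}$$
*A term with $\nu_{mk}=0$ is read as zero. A term with $\nu_{mk}\ne0$ and $\gamma_{mk}=0$ is infinite.*

The bound is always positive, because $\nu_{mk}+\nu_{km}=\sigma_{mk}$. When all $M$ parameters tie, it exceeds the Ψ-CRB at $\theta^\circ$ by a factor of order at least $N^{1/4}$.

The proof uses a limit theorem for thin layers along the boundary of $A_m$. Fix $m\in\mathcal T$ and drop it from double subscripts. Let $\vartheta_N\to\theta^\circ$, and take expectations and scores at $\vartheta_N$. For $j\le M$, $j\ne m$, put
$$\delta_j=\frac{\sqrt N(\vartheta_{N,m}-\vartheta_{N,j})}{\sigma_j(\vartheta_N)},\qquad X_j=\delta_j+v_j(\vartheta_N)^TZ_N.$$
Call a vector $\Xi_N=N^{-1/2}\sum_n\xi_N(y_n)$ a *regular sum* if $\xi_N$ is centered, converges pointwise, and satisfies $|\xi_N|\le C(1+H)$.

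**Lemma 1.** *Assume C.2 and C.3, and suppose that each $\delta_j$ converges in $(-\infty,\infty]$. Let $I$ be a set of indices whose limits are finite. For $k\in I$ let $\lambda_k\to\infty$ with $\lambda_k=O(N^{1/4})$. Let $\Xi_N$ be a regular sum, and let $g$ be continuous with*
$$|g(x,z)|\le C\exp\Big(C|z|-\sum_{k\in I}c_kx_k\Big),\qquad c_k>0.$$
*Then $g_N=\mathbf 1_{A_m}\,g((\lambda_kX_k)_{k\in I},\Xi_N)$ has a bounded second moment for large $N$, and*
$$\Big(\prod_{k\in I}\lambda_k\Big)Eg_N\to f_I(0)\,E\Big[\prod_{j\notin I}\mathbf 1_{\{X_j^\infty>0\}}\int_{(0,\infty)^I}g(x,\Xi^\infty)\,dx\,\Big|\,X_I^\infty=0\Big].$$
*Here $(X^\infty,\Xi^\infty)$ is the Gaussian limit of $(X,\Xi_N)$, with $X_j^\infty=\infty$ if $\delta_j\to\infty$, and $f_I$ is the density of $X_I^\infty$.*

*Proof.* See Appendix A. ∎

By the second-moment bound and Cauchy–Schwarz, negligible events may be discarded in this limit.

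If $a_N\to a$ and $a'_N\to a'$, Taylor's formula gives
$$\prod_n\frac{f(y_n;\vartheta_N-N^{-1/4}a_N+N^{-1/2}a_N')}{f(y_n;\vartheta_N)}\ \propto\ \exp\big(-N^{1/4}a_N^TZ_N+\Xi_N\big),\tag{9}$$
where $\Xi_N$ is a regular sum with $\xi_N\to(a'+u_a/2)^Ts+w_a/2$.

*Proof of Theorem 2.* Take $\vartheta_N=\theta^\circ+h/\sqrt N$. For $k\in\mathcal T\setminus\{m\}$ and $\eta>0$, use the test point in (9) with $a_N=\eta v_k(\vartheta_N)$ and $a'_N=-u_{a_N}/2$. Then $\Xi^\infty=\eta^2W_k/2$, where $W_k$ is centered Gaussian with variance $\gamma_k^2$ and is independent of $X^\infty$. Set
$$U_{k,\eta}=\mathbf 1_{A_m}\exp\big(-\eta N^{1/4}X_k+\Xi_N-\gamma_k^2\eta^4/8\big).$$
Lemma 1 with $I=\{k\}$ and $\lambda_k=N^{1/4}$ yields
$$N^{1/4}EU_{k,\eta}\to\frac{\omega_k}\eta,\qquad N^{1/4}E[U_{k,\eta}U_{k,\zeta}]\to\omega_k\frac{e^{\gamma_k^2\eta^2\zeta^2/4}}{\eta+\zeta}.$$
With $I=\{k,j\}$ and $j\ne k$, it yields $E[U_{k,\eta}U_{j,\zeta}]=O(N^{-1/2})$.

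The test point moves the $m$th coordinate by $-(\eta\nu_k+o(1))N^{-1/4}$. Hence (2) and the bias assumption give
$$N^{1/2}E[(\hat\theta_m-\vartheta_{N,m})U_{k,\eta}]\to-\nu_k\omega_k.$$
Insert $V=-N^{-1/4}\sum_{k,i}c_{ki}U_{k,\eta_{ki}}$ in (3) and multiply by $N^{3/4}$. The right side tends to
$$\sum_k\omega_k\Big(2\nu_k\sum_ic_{ki}-\sum_{i,j}c_{ki}c_{kj}\frac{e^{\gamma_k^2\eta_{ki}^2\eta_{kj}^2/4}}{\eta_{ki}+\eta_{kj}}\Big).$$
If $\gamma_k>0$, rescale the $\eta_{ki}$ by $\sqrt{2/\gamma_k}$. By (7), the supremum of the $k$th bracket is $\nu_k^2C_*\sqrt{2/\gamma_k}$. If $\gamma_k=0$, a single test point gives $2\eta\nu_k^2$ with $\eta$ arbitrary. Summing over $m\in\mathcal T$ proves (8). ∎

### C. Exponential families

Full exponential families have zero curvature, so (8) is infinite and the rate changes again.

**C.4.** $f(y;\theta)=f_0(y)\exp(\alpha^Ty-\kappa(\alpha))$ is a Lebesgue density on $\mathbb R^d$, parameterized by its mean $\theta=\nabla\kappa(\alpha)$. It is bounded uniformly over $\theta\in\mathcal N$. The rule is sample mean selection (SMS): $\Psi=\arg\max_{m\le M}\bar y_m$.

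Let $\alpha^\circ=\alpha(\theta^\circ)$. Suppose that some $r_{mk}\in L^2(0,\infty)$ satisfies
$$\frac{\theta_m^\circ-[\nabla\kappa(\alpha^\circ-t(e_m-e_k))]_m}t=\int_0^\infty e^{-tx}r_{mk}(x)\,dx\tag{10}$$
for all small $t>0$. Then $r_{mk}$ is unique, and we put $\Gamma_{mk}=\int r_{mk}^2$. If there is no such function, we put $\Gamma_{mk}=\infty$.

**Theorem 3.** *Assume C.4. Suppose that $b_m\to0$ uniformly on a neighborhood of $\theta^\circ$ for each $m\in\mathcal T$. Then, for every $h$,*
$$\liminf_N\sqrt N\,R_N\Big(\theta^\circ+\frac h{\sqrt N}\Big)\ \ge\sum_{\substack{m,k\in\mathcal T\\m\ne k}}\frac{\omega_{mk}}{\sigma_{mk}}\,\Gamma_{mk}.\tag{11}$$

*Proof.* Let $\vartheta_N\to\vartheta\in\mathcal N$. The density $\varphi_N$ of $\sqrt N(\bar y-\vartheta_N)$ under $\vartheta_N$ satisfies
$$\varphi_N\to\varphi\text{ uniformly},\qquad\varphi_N(z)\le Ce^{-|z|}\text{ for large }N,\tag{12}$$
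where $\varphi$ is the centered Gaussian density with covariance $J(\vartheta)^{-1}$.

The first assertion follows from the usual Fourier proof of the local limit theorem. The one-observation characteristic functions converge uniformly, so their moduli stay uniformly below one away from the origin, and they are bounded in $L^2$ by C.4. For the second assertion, apply the first after shifting the natural parameter by $\pm\sqrt{d/N}\,e_i$. This bounds $\varphi_N(z)e^{\pm\sqrt dz_i}$ for every $i$.

Now take $\vartheta_N=\theta^\circ+h/\sqrt N$, and put $D_k=N(\bar y_m-\bar y_k)$. The test point with natural parameter $\alpha(\vartheta_N)-t(e_m-e_k)$ corresponds to $U_{k,t}=\mathbf 1_{A_m}e^{-tD_k}$. Using $D_k$ as an integration variable, (12) and dominated convergence give
$$\sqrt N\,EU_{k,t}\to\frac{\omega_k}{\sigma_kt},\qquad E[U_{k,t}U_{j,t'}]=O(1/N)\quad(j\ne k).$$
Also $U_{k,t}U_{k,t'}=U_{k,t+t'}$.

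Denote the left side of (10) by $\psi_k(t)$. Apply (2) and (3) with $V=-\sum_{k,i} c_{ki}U_{k,t_i}$ and small $t_i>0$. After multiplication by $\sqrt N$, the lower bound tends to
$$\sum_k\frac{\omega_k}{\sigma_k}\Big(2\sum_ic_{ki}\psi_k(t_i)-\int_0^\infty\Big(\sum_ic_{ki}e^{-t_ix}\Big)^2dx\Big).$$
The admissible exponentials span a dense subspace of $L^2(0,\infty)$. By the Riesz representation theorem, the supremum of the $k$th bracket is $\Gamma_{mk}$. ∎

## IV. Post-selection estimation

### A. Optimality in every model

**Theorem 4.** *In each of Theorems 1–3, if the bound is finite, then some sequence of estimators satisfies the stated bias condition and has normalized PSMSE converging to the bound. The estimators may depend on $\theta^\circ$, but not on $h$.*

*Proof.* In each case we construct estimators whose limiting normalized bias and excess risk are arbitrarily small. The estimates are locally uniform, because the limits used hold along convergent sequences of local parameters. Letting the approximation improve slowly with $N$ then proves the theorem.

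**Bound (4).** Take $\hat\theta_m=\theta_m^\circ+N^{-1/2}r(Z_N)$, with $r$ bounded, continuous, and close to $r_m$ in $L^2(p_m)$. Its normalized risk tends to $\int r^2p_m$. By (5), its normalized bias at $\theta^\circ+h/\sqrt N$ tends to
$$\int(r-r_m)e^{h^Tz}p_m\Big/\int e^{h^Tz}p_m,$$
which is small, locally uniformly in $h$.

**Bound (8): construction.** Fix $\epsilon>0$, and choose:

- a continuous $F$ with compact support in $(0,\infty)\times\mathbb R$ and $\|F-F_*\|\le\epsilon$;
- a continuous probability density $F^0$ on $\mathbb R$, supported in $[0,\epsilon]$;
- a continuous $\chi:\mathbb R\to[0,1]$ that is zero below $K=\|F\|_\infty/\epsilon$ and one above $K+1$.

Fix $m\in\mathcal T$. For $k\in\mathcal T\setminus\{m\}$ put
$$\hat x_k=\frac{N^{3/4}(\tilde\theta_m-\tilde\theta_k)}{\sigma_k},\qquad\hat W_k=\frac1{\sqrt N}\sum_nw_k(y_n;\tilde\theta),\qquad\chi_k=\prod_{j\in\mathcal T\setminus\{m,k\}}\chi(\hat x_j),$$
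with $\hat W_k=0$ if $\tilde\theta\notin\mathcal N$. If $\nu_k\ne0$, then $\gamma_k>0$, because the bound is finite. For such $k$ let $\mu_k=\sqrt{2/\gamma_k}$ and $F_k(x,w)=\mu_kF(\mu_kx,w/\gamma_k)$.

Let $\bar\theta_m$ be $\tilde\theta_m$ clipped to $[\theta^\circ_m-1,\theta^\circ_m+1]$. Define
$$\hat\theta_m=\bar\theta_m-N^{-1/4}\sum_{k:\,\nu_k\ne0}\nu_kT_k,\qquad T_k=\chi_kF_k(\hat x_k,\hat W_k)+(1-\chi_k)F^0(\hat x_k).\tag{13}$$
For $m\notin\mathcal T$ use $\bar\theta_m$.

Under any $\vartheta_N\to\theta^\circ$, C.3 and Bernstein's inequality show that, outside a negligible event,
$$|\tilde\theta-\vartheta_N|\le N^{-7/16},\qquad\hat x_k=(1+o(1))N^{1/4}X_k+o(1),\qquad\hat W_k=W_{k,N}+o(1),\tag{14}$$
where $W_{k,N}=N^{-1/2}\sum_nw_k(y_n;\vartheta_N)$ is a regular sum. The last relation follows from a second-order Taylor expansion, since $E\nabla_\theta w_k=-E[w_ks]=0$.

**Bound (8): risk.** At $\theta^\circ+h/\sqrt N$, the mean squared error of $\bar\theta_m$ is $O(1/N)$. Each $T_k$ is bounded and vanishes for large $\hat x_k$. By Lemma 1, the event that $A_m$ occurs and two of the $\hat x_j$ lie below a fixed constant has probability $O(N^{-1/2})$. Thus the cross terms and the cutoffs $\chi_k$ do not affect the limit. Lemma 1 also gives
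$$N^{1/4}E[\mathbf 1_{A_m}T_k^2]\to\omega_k\mu_k\|F\|^2.$$
Therefore $N^{3/4}R_N$ tends to the right side of (8), with $\|F\|^2$ in place of $C_*$.

**Bound (8): bias.** Let $|\theta_N-\theta^\circ|\le LN^{-1/4}$. Project $\theta_N$, in the norm defined by $J(\theta^\circ)$, onto the cone
$$\mathcal C_m=\{\theta:\theta_m\ge\theta_k\text{ for all }k\in\mathcal T\}.$$
The projection $\vartheta_N$ is $\theta^\circ+O(N^{-1/4})$. The optimality conditions give
$$\theta_N=\vartheta_N-N^{-1/4}\sum_k\eta_{k,N}v_k(\theta^\circ),\qquad0\le\eta_{k,N}\le CL,\qquad\delta_k\ge0,\qquad\eta_{k,N}\delta_k=0.$$
Pass to a subsequence on which $\eta_{k,N}\to\eta_k$, and on which $\delta_k$ and $\lambda_k=N^{1/4}\eta_{k,N}$ converge in $[0,\infty]$. Let $I=\{k:\lambda_k\to\infty\}$.

Since $v_k(\vartheta_N)-v_k(\theta^\circ)=O(N^{-1/4})$, expansion (9) applies along a further subsequence, with $a_N=\sum_{k\in I}\eta_{k,N}v_k(\vartheta_N)$ and $a=\sum_k\eta_kv_k$. Hence $P_{\theta_N}(\cdot\mid A_m)$ has density proportional to
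$$\mathbf 1_{A_m}\exp\Big(-\sum_{k\in I}\lambda_kX_k+\Xi_N\Big)$$
with respect to $P_{\vartheta_N}$.

Apply Lemma 1 to this density multiplied by bounded continuous functions. Under the conditional law, it shows the following.

- Negligible events remain negligible, so (14) still holds.
- The variables $\lambda_kX_k$, $k\in I$, converge to independent standard exponentials $\mathcal E_k$. The other $X_j$ have almost surely positive limits.
- The variable $W_{k,N}$ converges to a Gaussian with mean $E[w_kw_a]/2$ and variance $\gamma_k^2$, independent of these exponentials.

Consequently $\hat x_k$ converges in law to $\mathcal E_k/\eta_k$, read as $\infty$ if $\eta_k=0$. Writing $T_k^\infty$ for the resulting limit of $T_k$, we obtain
$$N^{1/4}b_m(\theta_N)\to\sum_{k:\,\nu_k\ne0}\nu_k(\eta_k-ET_k^\infty).\tag{15}$$

Terms with $\eta_k=0$ vanish. For the others put $\eta_{-k}=\sum_{j\ne k}\eta_j$. The limiting mean of $F^0(\hat x_k)$ is within $\epsilon\eta_k^2$ of $\eta_k$. Since $E[w_kw_a]=\gamma_k^2\eta_k^2+O(\eta_{-k})$, the limiting mean of $F_k(\hat x_k,\hat W_k)$ is
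$$\eta_k\,\mathcal LF(\eta_k/\mu_k)+O(\|F\|_\infty\eta_{-k})=\eta_k+O(\epsilon+\|F\|_\infty\eta_{-k}).$$
Here we used $|\mathcal LF(\eta)-1|\le\epsilon e^{\eta^4/2}/\sqrt{2\eta}$. The implied constants depend only on $L$ and the model.

In the limit, $\chi_k$ is independent of $(\hat x_k,\hat W_k)$ and has mean at most $e^{-K\eta_{-k}}$. Since $\eta_{-k}e^{-K\eta_{-k}}\le1/K$, the limit in (15) is $O(\epsilon)$, as required.

**Bound (11).** For $\theta$ near $\theta^\circ$, let $\vartheta$ minimize $\kappa^*(\vartheta)-\alpha(\theta)^T\vartheta$ over $\mathcal C_m$, where $\kappa^*$ is the convex conjugate of $\kappa$. The optimality conditions give
$$\alpha(\theta)=\alpha(\vartheta)-\sum_kt_k(e_m-e_k),\qquad t_k\ge0,\qquad t_k(\vartheta_m-\vartheta_k)=0.$$
The pair $(\vartheta,t)$ lies in the product of a small closed ball and a small cube with sides $[0,t_0]$. On this product define
$$\beta(\vartheta,t)=\vartheta_m-\Big[\nabla\kappa\Big(\alpha(\vartheta)-\sum_kt_k(e_m-e_k)\Big)\Big]_m.$$

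Consider a sequence $\theta_N$ for which $(\vartheta_N,t_N)\to(\vartheta,t)$. Under $\theta_N$ and given $A_m$, the density of $\sqrt N(\bar y-\vartheta_N)$ is proportional to $\varphi_N\mathbf 1_{A_m}\exp(-\sum_kt_{k,N}D_k)$. Pass to subsequences as above, and use $t_{k,N}D_k$ as an integration variable whenever $\sqrt Nt_{k,N}\to\infty$. By (12), $\bar y\to\vartheta$ in probability, and the $D_k$ converge jointly in law to $\mathcal E_k/t_k$.

Thus the clipped sample mean has limiting bias $\beta(\vartheta,t)$. For bounded continuous $g_0$, functions $g_k\in C_c(0,\infty)$, and a set $S\subseteq\mathcal T\setminus\{m\}$,
$$E_{\theta_N}\Big[g_0(\bar y)\prod_{k\in S}g_k(D_k)\,\Big|\,A_m\Big]\to g_0(\vartheta)\prod_{k\in S}t_k\hat g_k(t_k),\tag{16}$$
where a hat denotes the Laplace transform.

By uniqueness of Laplace transforms, no nonzero finite measure on $(0,t_0]$ annihilates all the functions $t\hat g(t)$. These functions are therefore uniformly dense among the continuous functions on $[0,t_0]$ that vanish at zero.

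Since $\beta(\vartheta,0)=0$, inclusion–exclusion gives $\beta=\sum_{S\ne\emptyset}\beta_S(\vartheta,t_S)$, where $\beta_S$ vanishes if any $t_k$ with $k\in S$ does. Each $\beta_S$ is thus a uniform limit of linear combinations of the right sides of (16). Subtract the corresponding statistics from the clipped sample mean. The limiting bias is then uniformly as small as desired.

It remains to find the risk at $\theta^\circ+h/\sqrt N$. By (12), terms with $|S|\ge2$ have second moment $O(1/N)$. For $S=\{k\}$, (10) gives
$$\beta_{\{k\}}(\vartheta,t)=t\hat r_{mk}(t)+\big(\beta_{\{k\}}(\vartheta,t)-\beta_{\{k\}}(\theta^\circ,t)\big).$$
Approximate the second part using only factors with $g_0(\theta^\circ)=0$. These statistics have second moment $o(N^{-1/2})$. For the first part use $g_k(D_k)$, with $g_k$ close to $r_{mk}$ in $L^2$. This suffices because $|t\hat g_k-t\hat r_{mk}|\le\sqrt{t/2}\,\|g_k-r_{mk}\|$.

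By (12), the $m$th term of $\sqrt NR_N$ tends to $\sum_k(\omega_k/\sigma_k)\|g_k\|^2$, which is arbitrarily close to the $m$th term of (11). ∎

### B. Exactly Ψ-unbiased estimators

The next theorem shows that the bounds cannot be improved in general by requiring exact unbiasedness. It uses the following lemma.

**Lemma 2.** *There are functions $F$, arbitrarily close to $F_*$ in $\mathcal H$, that are polynomial in $w$, vanish for large $x$, and satisfy $\mathcal LF(\eta)=1$ for all real $\eta$.*

*Proof.* See Appendix B. ∎

**Theorem 5.** *Exactly Ψ-unbiased estimators attain the bounds in the following cases.*

*(a) Let $y$ be Gaussian with mean $\theta\in\mathbb R^d$ and known covariance, and let the rule be arbitrary. For every $N$, the minimum PSMSE at $\theta^\circ$ over Ψ-unbiased estimators is $N^{-1}\sum_mI_m$, with $I_m$ computed from the law of $(Z_N,\Psi)$. If this sum is infinite, no Ψ-unbiased estimator has finite PSMSE there.*

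*(b) Let $M=d=2$, $\gamma>0$, and*
$$y=\Big(\theta_1,\ \theta_2,\ \frac{\gamma(\theta_1-\theta_2)^2}{2\sigma^2}\Big)+\text{noise}.$$
*The noise is centered Gaussian with covariance $\operatorname{diag}(\Sigma,1)$, where $\Sigma$ is positive definite, and $\sigma^2=(e_1-e_2)^T\Sigma(e_1-e_2)$. Under ML selection, (8) is attained at every tie and for every $h$.*

*(c) Assume C.4 with $M=d$ independent populations, each nonnegative and infinitely divisible. Then (11) is attained for every $h$.*

In (b), $J=\Sigma^{-1}$ and $\gamma_{12}=\gamma$ at every tie. Thus every information matrix and every positive curvature occurs.

*Proof.* (a) The likelihood ratio is exactly $\exp(h^TZ_N-h^TJh/2)$, so the proof of (4) applies without taking limits. Conversely, by (5), $\theta_m^\circ+N^{-1/2}r_m(Z_N)$ is Ψ-unbiased and has the stated risk.

(b) Near a tie, the ML estimator is a smooth function of $\bar y$ and satisfies C.3. By symmetry in $\theta_1-\theta_2$, it selects the larger of $\bar y_1$ and $\bar y_2$.

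For $\{m,k\}=\{1,2\}$ put
$$X=\frac{\sqrt N(\bar y_m-\bar y_k)}\sigma,\qquad Y=\sqrt N\bar y_3,\qquad\lambda=\sqrt{2/\gamma}\,N^{1/4}.$$
Then $X$ and $Y$ are independent Gaussians with unit variance. Their means are $\delta=\sqrt N(\theta_m-\theta_k)/\sigma$ and $(\delta/\lambda)^2$. With $F$ from Lemma 2, define on $A_m=\{X>0\}$
$$\hat\theta_m=\bar y_m-N^{-1/2}\nu_{mk}\,\lambda e^{X^2/2}F(\lambda X,Y).\tag{17}$$
Gaussian integration gives, for every $\theta$,
$$E[(\bar y_m-\theta_m)\mathbf 1_{A_m}]=N^{-1/2}\nu_{mk}\phi(\delta),$$
$$E[\lambda e^{X^2/2}F(\lambda X,Y)\mathbf 1_{A_m}]=\phi(\delta)\,\mathcal LF(-\delta/\lambda)=\phi(\delta).$$
So (17) is Ψ-unbiased.

For bounded $\delta$, the substitution $x=\lambda X$ shows that the correction has second moment $(1+o(1))N^{-1}\nu_{mk}^2\lambda\phi(\delta)\|F\|^2$. This dominates the $O(1/N)$ error of $\bar y_m$. Letting $F$ approach $F_*$ slowly with $N$ gives (8).

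(c) Let $\tau_\theta(dx)$ be $x$ times the Lévy measure of population $m$, plus an atom at zero equal to its drift. Its total mass is $\theta_m$, and
$$\tau_\theta(dx)=e^{(\alpha_m-\alpha^\circ_m)x}\tau_{\theta^\circ}(dx).$$
Hence (10) holds with $r_{mk}(x)=\tau_{\theta^\circ}((x,\infty))$.

Let $p$ be the density of $S=N\bar y_m$ under $\theta$. Differentiating its Laplace transform gives $\int p(z-x)\tau_\theta(dx)=zp(z)/N$. Put $S'=N\max_{j\ne m}\bar y_j$, and define on $A_m$
$$\hat\theta_m=\frac1{p(S)}\int_{[0,S-S']}p(S-x)\,\tau_\theta(dx).\tag{18}$$
The exponential factors cancel, so (18) does not depend on $\theta$. Fubini's theorem gives $E[\hat\theta_m\mathbf 1_{A_m}\mid S']=\theta_mP(A_m\mid S')$. Thus (18) is Ψ-unbiased.

At $\vartheta_N=\theta^\circ+h/\sqrt N$, write $\Delta=\bar y_m-\hat\theta_m\in[0,\bar y_m]$. The event $\bar y_m>2\theta_m^\circ$ contributes an exponentially small amount to $E[\Delta^2\mathbf 1_{A_m}]$. On its complement, at $S=S'+u$, (12) gives
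$$\sqrt Np(S)\Delta^2\le2\theta_m^\circ\sqrt N\int_{(u,\infty)}p(S-x)\,\tau_{\vartheta_N}(dx)\le C\tau_{\theta^+}((u,\infty)).$$
Here $\theta^+$ is fixed, with $\theta^+_m$ slightly larger than $\theta^\circ_m$. The right side is integrable in $u$.

Let $G'=\max_{j\in\mathcal T\setminus\{m\}}G_j$. Choose a representation in which $(S'-N\theta_m^\circ)/\sqrt N\to G'$ almost surely. By (12), $\sqrt Np(S'+u-x)$ tends boundedly to the density of $G_m$ at $G'$. Hence $\Delta\to r_{mk}(u)$.

The expectation of that density is the density of $G_m-G'$ at zero, which equals $\sum_k\omega_k/\sigma_k$. Dominated convergence gives
$$\sqrt NE[\Delta^2\mathbf 1_{A_m}]\to\sum_k\frac{\omega_k}{\sigma_k}\Gamma_{mk}.$$
Since $\bar y_m$ has mean squared error $O(1/N)$, (11) is attained. ∎

## V. Examples

Each example has two independent populations with equal parameters. If each has Fisher information $i$, the proof of Theorem 1 shows that under ML selection
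$$B_N^{\rm CR}\sim\frac{\pi-1}{\pi-2}\cdot\frac1{Ni}\approx\frac{1.876}{Ni}.$$

### A. Linear Gaussian model

Let the variances be one, and apply SMS to a fraction $q<1$ of the observations. Given $Z_N$, the first population is selected with probability $\Phi(aX)$, where $a^2=q/(1-q)$ and $X=(Z_{N,1}-Z_{N,2})/\sqrt2$ is standard normal. Theorem 5(a) and (1) give
$$N\min R_N=1+a^2E\frac{\phi(aX)^2}{\Phi(aX)},\qquad NB_N^{\rm CR}=1+\frac q{\pi-2q}.$$
The first quantity is strictly larger for $q>0$. It diverges as $q\to1$, while the second stays bounded.

### B. Cauchy distribution

For unit-scale Cauchy location parameters under ML selection, $i=1/2$, $\nu_{12}=\nu_{21}=1$, and $\gamma_{12}^2=5/4$. The bound (8) becomes
$$R_N\ge(1+o(1))\frac{4C_*}{\sqrt{2\pi}\,5^{1/4}}N^{-3/4}.$$
The constant lies between $1.41$ and $1.51$. The Ψ-CRB is about $3.75/N$.

### C. Exponential distribution

For exponential populations with common mean $\theta$, we have $r_{12}(x)=\theta e^{-x/\theta}$ and $\sigma_{12}=\sqrt2\,\theta$. Theorems 3 and 5(c) show that the minimum PSMSE of a Ψ-unbiased estimator is asymptotic to
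$$\frac{\theta^2}{2\sqrt{\pi N}}.$$
Here (18) is the U-V estimator of [9]. It attains the Ψ-CRB for $N=1$ [1], but for large $N$ that bound is too small by a factor of order $\sqrt N$.

One test point gives an asymptotically sharp bound for every $N$. Take $\theta=1$, $D=N(\bar y_1-\bar y_2)$, and $U=e^{-tD}\mathbf 1_{\{D>0\}}$ with $t\uparrow1$. The test point moves $\theta_1$ by $-1/2$ in the limit. Direct integration gives $EU=c_N$, where $c_N=2^{-2N-1}\binom{2N}N$.

The density of $D$ is at most its value $2Nc_N/(2N-1)$ at zero, so $EU^2\le Nc_N/(2N-1)$. Apply (2) and Cauchy–Schwarz, then add the symmetric term. Every Ψ-unbiased estimator satisfies
$$R_N(\theta,\theta)\ge\theta^2\Big(1-\frac1{2N}\Big)2^{-2N-1}\binom{2N}N.\tag{19}$$

## VI. Conclusion

We have obtained the optimal large-sample counterparts of the Ψ-CRB. For an arbitrary rule, the inverse covariance of the selected score is replaced by its location Fisher information. For selection of the largest efficient estimate near a tie, conditional unbiasedness forces a PSMSE of order at least $N^{-3/4}$, and at least $N^{-1/2}$ in full exponential families. The clipped uncorrected estimate has PSMSE $O(1/N)$, so these slower rates are the cost of removing the selection bias.

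## Appendix A: Proof of Lemma 1

Write $\Lambda=\prod_{k\in I}\lambda_k$ and $x_N=(\lambda_kX_k)_{k\in I}$. Append the variables $X_j-\delta_j$, $j\notin I$, to $\Xi_N$. We use the classical method of band-limited test functions [19, Ch. 10]. Fix a continuous, integrable, strictly positive function $k_0$ on $\mathbb R^I$ whose Fourier transform $\tilde k_0$ has compact support.

*Step 1: concentration.* For fixed $z_0$, the mean of $e^{z_0^T\Xi_N}$ is bounded, and tilting by this factor leaves the observations i.i.d. Under the tilted law, $(v_k^Ts)_{k\in I}$ has bounded third moments. Its covariance has a nonsingular limit, because the $v_k$ are linearly independent. The characteristic function of $X_I$ therefore has modulus at most $e^{-c|t|^2}$ for $|t|\le c\sqrt N$.

Since $\lambda_k=o(\sqrt N)$, Fourier inversion bounds $\Lambda E[e^{z_0^T\Xi_N}k_0(x_N-x_0)]$ uniformly in $x_0$ and large $N$. Using finitely many $z_0$, we obtain, for each fixed $C_1$,
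$$\Lambda E\big[e^{C_1|\Xi_N|}\mathbf 1_{\{x_N\in Q\}}\big]\le C\quad\text{for all unit cubes }Q.\tag{20}$$

*Step 2: local convergence.* For fixed $t_1,t_2$, with $t/\lambda$ understood coordinatewise,
$$\Lambda E\big[k_0(x_N)e^{it_1^Tx_N+it_2^T\Xi_N}\big]=\frac1{(2\pi)^{|I|}}\int\tilde k_0(t/\lambda-t_1)\,E\,e^{it^TX_I+it_2^T\Xi_N}\,dt.$$
On the support of the integrand, $|t|=O(N^{1/4})$, and the characteristic function has modulus at most $Ce^{-c|t|^2}$. By the central limit theorem and dominated convergence, the limit is
$$\tilde k_0(-t_1)\,f_I(0)\,E\big[e^{it_2^T\Xi^\infty}\mid X_I^\infty=0\big].$$
Apply Lévy's continuity theorem and divide by $k_0$. This shows that $\Lambda$ times the law of $(x_N,\Xi_N)$ converges vaguely to
$$f_I(0)\,dx\otimes\operatorname{Law}(\Xi^\infty\mid X_I^\infty=0).$$

For real $\epsilon$, let $B_\epsilon$ be the event that $\lambda_kX_k\ge\epsilon$ for all $k\in I$ and $X_j\ge\epsilon$ for all $j\notin I$. Given $X_I^\infty=0$, the finite $X_j^\infty$ with $j\notin I$ have no atoms. Summing (20) over cubes controls the tails of $g$. Hence $\Lambda E[g\mathbf 1_{B_\epsilon}]$ converges to the corresponding integral, which is continuous in $\epsilon$.

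*Step 3: the selection event.* The inequality $\tilde\theta_m\ge\tilde\theta_j$ is equivalent to
$$X_j+\sqrt N(\rho_m-\rho_j)/\sigma_j(\vartheta_N)\ge0.$$
Therefore $|g_N|\le C\exp(C|\Xi_N|+CN^{-1/4}\cdot N|\rho|)$. By C.3, $g_N$ has bounded second moment on $\{N|\rho|\le cN\}$. The complement has exponentially small probability, while $Eg(x_N,\Xi_N)^4\le e^{C\sqrt N}$. Cauchy–Schwarz then shows that $Eg_N^2$ is bounded.

The event $\{N|\rho|>N^{1/8}\}$ is negligible, so it may be discarded from both $\Lambda Eg_N$ and $\Lambda E[g\mathbf 1_{B_{\pm\epsilon}}]$. Outside it, $B_\epsilon\subseteq A_m\subseteq B_{-\epsilon}$ for each $\epsilon>0$ and all large $N$. Apply Step 2 to the positive and negative parts of $g$, and let $\epsilon\downarrow0$. ∎

## Appendix B: The constant $C_*$ and proof of Lemma 2

*Upper bound.* Let $g$ be smooth and decay with its derivatives, with $g(0)=0$ and $g'(0)=1$. Integration by parts shows that $F_g(x,w)=g(x)w-g''(x)$ satisfies $\mathcal LF_g=1$. The choice $g(x)=\sqrt2e^{-x/\sqrt2}\sin(x/\sqrt2)$ gives
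$$\|F_g\|^2=\frac1{2\sqrt2}+\frac3{2\sqrt2}=\sqrt2.$$
The constraint set in (6) is thus a nonempty closed affine subspace. So $F_*$ exists and $C_*\le\sqrt2$.

*Lower bound.* The function $\mathcal LF_*$ is holomorphic on $\operatorname{Re}\eta>0$, so it equals one at $\eta=(1\pm i)/2$. The Gram matrix of the two corresponding functions $\exp(-\eta x+\eta^2w-\eta^4/2)$ has diagonal entries $e^{1/4}$ and off-diagonal entries $e^{-1/4}/(1\pm i)$. Projecting $F_*$ onto their span gives
$$C_*\ge\frac{2e^{1/4}-e^{-1/4}}{e^{1/2}-\frac12e^{-1/2}}>1.329.$$

*Proof of Lemma 2.* Let $\mathcal F$ be the Bargmann space [20] of entire functions $a(\zeta)=\sum_ja_j\zeta^j$ with $\|a\|^2=\sum_jj!\,|a_j|^2$. The map $u\mapsto\int u(w)\phi(w-\zeta)\,dw$ is unitary from $L^2(\phi)$ onto $\mathcal F$, and it sends Hermite polynomials to monomials.

We need the division inequality
$$\|a/(\zeta-z)\|\le\|a\|\qquad\text{whenever }a(z)=0.\tag{21}$$
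For $z=0$ it follows from the formula for the norm. The general case follows by applying the unitary map $a(\zeta)\mapsto a(\zeta+z)e^{-\bar z\zeta-|z|^2/2}$.

Choose $F_g$ as above, with $g$ vanishing for large $x$. Then $\mathcal LF_g=1$ on all of $\mathbb R$. Let $\Theta(x,\zeta)$ be the Bargmann transform of $F_*-F_g$ in $w$, and let $\hat\Theta(\eta,\zeta)$ be its Laplace transform in $x$. By analytic continuation, $\hat\Theta(\eta,\eta^2)=0$ for $\operatorname{Re}\eta>0$.

Thus $\hat Q=\hat\Theta/(\zeta-\eta^2)$ is holomorphic, and (21) gives $\|\hat Q(\eta,\cdot)\|\le\|\hat\Theta(\eta,\cdot)\|$. Apply the Paley–Wiener theorem to each Taylor coefficient in $\zeta$. It shows that $\hat Q$ is the Laplace transform of some $Q\in L^2((0,\infty);\mathcal F)$. After extension by zero to $x<0$,
$$\Theta=(\zeta-\partial_x^2)Q\quad\text{as distributions on }\mathbb R.$$

Convolve both sides in $x$ with a smooth probability density supported in $[0,\epsilon]$. This changes $\Theta$ by arbitrarily little and keeps both supports in $[0,\infty)$. Now $Q$, $\partial_xQ$, $\partial_x^2Q$, and $\zeta Q=\Theta+\partial_x^2Q$ all belong to $L^2(\mathbb R;\mathcal F)$.

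Form $Q_n$ by truncating $Q$ to degree $n$ in $\zeta$ and multiplying by $\chi_0(x/n)$, where $\chi_0$ is smooth, compactly supported, and equal to one near zero. Then $\Theta_n=(\zeta-\partial_x^2)Q_n$ converges to $\Theta$ in $L^2(\mathbb R;\mathcal F)$. Its Laplace transform is $(\zeta-\eta^2)\hat Q_n$, which vanishes at $\zeta=\eta^2$ for every real $\eta$. Adding the inverse Bargmann transform of $\Theta_n$ to $F_g$ gives the required function. ∎
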